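# The capacity region of the nine-message MIMO 2×2 network to within a constant gap, up to outage

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Varanasi found the degrees-of-freedom (DoF) region of the MIMO 2×2 interference network with all nine messages, for generic complex channels. We approximate its whole capacity region by an explicit polytope. For every real or complex channel with $m$ antennas in total, the polytope is an outer bound to within $O(m\log m)$ bits. It is achievable to within $O(m\log(m/\delta))$ bits unless the phase, or the gain, of one link lies in a set of probability at most $\delta$. These gaps do not depend on the SNR or on the channel matrices, and the dependence on $\delta$ has the optimal order for this polytope. We deduce the exact DoF region of every channel satisfying an explicit rank condition, and the generalized DoF region for arbitrary link exponents.

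## 1. Previous results and what is new

The best previous results that we know of are the following.

* **DoF.** Wang and Varanasi [1], building on [2–5], determined the nine-message DoF region for almost every complex channel. For rank-deficient X channels, Agustin and Vidal [5] gave achievable DoF.
* **Generalized DoF (GDoF).** Huang, Cadambe and Jafar [6] found the sum GDoF of the symmetric single-antenna X channel.
* **Constant gap with alignment.** Niesen and Maddah-Ali [7] approximated the sum capacity of the real single-antenna X channel to within a constant gap outside an outage set. They treat the case where the direct links are stronger than the cross links.
* **Constant gap without alignment.** Whole regions are known for smaller message sets that need no alignment. Examples are the interference channel, scalar or MIMO [8–10], and its scalar version with a common message [11].

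We replace the DoF approximation of [1] by a constant-gap approximation that is uniform over channel matrices, in the outage sense of [7]. Compared with [6, 7], we obtain the whole region rather than the sum rate, with nine messages rather than four, and with arbitrary antenna numbers and link strengths.

The proofs use several known ideas:

* rate splitting [12], with private signals received at the noise level [8–10];
* lattice alignment [13, 14], with errors classified by linear dependence as in [15];
* an outer bound of the same shape as the inner bound [9];
* conditionally independent copies, as in entropy sumset theory [16].

The special role of rational gains goes back to [17]. Our main new step is a converse that extracts a rate split, including the aligned rates, from an arbitrary code. We match it with a random lattice scheme whose only channel-dependent loss is one explicit quantity, $\Delta_D(H)$.

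## 2. Model and results

Let $\mathbb F=\mathbb R$ and $\beta=1/2$, or $\mathbb F=\mathbb C$ and $\beta=1$. Transmitter $t$ has $M_t$ antennas and receiver $r$ has $N_r$ antennas. Put $m=M_1+M_2+N_1+N_2\ge4$. The channel is
$$Y_r=H_rX+Z_r,\qquad H_r=[H_{r1}\ H_{r2}],\qquad X=\binom{X_1}{X_2},\qquad H=\binom{H_1}{H_2}.$$
The noise is white Gaussian with covariance $I$. Complex Gaussians are circularly symmetric. The matrix $H$ is constant and known to all nodes. The total power, averaged over time and messages, is at most 1, so SNR $\rho$ corresponds to the channel $\sqrt\rho H$.

There are nine independent uniform messages $W_{rt}$, with $r,t\in\{0,1,2\}$. Message $W_{rt}$ is known at transmitter $t$ and wanted by receiver $r$, where the index 0 means "both". (Our $W_{r0},W_{0t},W_{00}$ are called $W_{0r},W_t,W_0$ in [1].) Let $\mathcal C(H)\subset\mathbb R_+^9$ be the capacity region.

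Logarithms are binary, and constants in $O(\cdot)$ are absolute. For $r,t\in\{1,2\}$ put $\bar r=3-r$ and $\bar t=3-t$. Entropy, differential entropy and mutual information are written $\mathsf H,\mathsf h,\mathsf I$. Put
$$\Psi(K)=\beta\log\det(I+K),\qquad \psi(A)=\Psi(AA^*)=\Psi(A^*A).$$

For $\mathcal A,\mathcal B\subset\mathbb R_+^9$, write $\mathcal A\subset_\gamma\mathcal B$ if for each $R\in\mathcal A$ there is $R'\in\mathcal B$ with $R-\gamma\le R'\le R$ coordinatewise. Zero rates stay zero, so our results also apply to every subset of the nine messages.

### The polytope

Let $\Pi_1,\Pi_2$ be the coordinate projections of $\mathbb F^{M_1+M_2}$ onto the antennas of the two transmitters, and let $\Pi_0=I$. For $r=1,2$ and $t=0,1,2$, put
$$Q_{rt}=\Pi_t\,(I+\Pi_tH_{\bar r}^*H_{\bar r}\Pi_t)^{-1}\,\Pi_t .$$
Then $Q_{rt}\preceq I$ and $H_{\bar r}Q_{rt}H_{\bar r}^*\preceq I$. At receiver $r$ define the following matrices, suppressing their dependence on $r$:
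$$U_t=H_r\Pi_tH_r^*,\qquad P_t=H_rQ_{rt}H_r^*\qquad(t=0,1,2),$$
$$B_t=H_r\Pi_tQ_{r0}\Pi_tH_r^*\quad(t=1,2),\qquad J=H_r\Pi_1Q_{\bar r0}\Pi_1H_r^* .$$

A *split* of $R$ consists of nonnegative common, private and aligned rates $c_{rt},p_{rt},a_r$ with
$$R_{r0}=c_{r0}+p_{r0},\qquad R_{rt}=c_{rt}+p_{rt}+a_r\qquad(r,t\in\{1,2\}).$$
Put $c_t=R_{0t}+c_{1t}+c_{2t}$ for $t=0,1,2$. At receiver $r$, consider all choices
$$(x_0,K_0)\in\{(0,0),(p_{r0},P_0)\},\qquad (x_J,K_J)\in\{(0,0),(a_{\bar r},J)\},$$
$$(x_t,K_t)\in\{(0,0),\ (p_{rt},P_t),\ (p_{rt}+a_r,B_t)\}\qquad(t=1,2).$$

Let $\mathcal P(H)$ be the set of $R\in\mathbb R_+^9$ having a split that satisfies, at both receivers and for all these choices,
$$x_0+x_1+x_2+x_J\le\Psi(K_0+K_1+K_2+K_J),\tag{A}$$
$$p_{r0}+p_{r1}+p_{r2}+a_r+x_J\le\Psi(P_0+K_J),\tag{B}$$
$$c_t+p_{rt}+a_1+a_2+x_0+x_{\bar t}\le\Psi(U_t+K_0+K_{\bar t})\qquad(t=1,2),\tag{C}$$
$$c_0+c_1+c_2+p_{r0}+p_{r1}+p_{r2}+2a_r+a_{\bar r}\le\Psi(U_0).\tag{D}$$
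For any antenna numbers, these are 51 linear inequalities per receiver in $R$ and the eight auxiliary variables $p_{rt},a_r$.

### Results

For a scalar $z$, let $H^z$ be $H$ with $H_{12}$ replaced by $zH_{12}$. For a nonzero rational $\lambda=q_2/q_1$ in lowest terms, let $\operatorname{ht}(\lambda)=\max(|q_1|,|q_2|)$. At most $4h$ nonzero rationals have height $h$. Define
$$\Delta_D(H)=\sup_{\lambda\in\mathbb Q\setminus\{0\}}\big[\psi(H)-\psi(H^\lambda)-D\log\operatorname{ht}(\lambda)\big]\ \ge0 .$$
This is large only if multiplying one link by a rational of small height greatly reduces the fully cooperative rate $\psi(H)$.

**Theorem 1 (every channel).** For every $H$ and every real $D\ge m$:

(a) $\mathcal C(H)\subset_\gamma\mathcal P(H)$ with $\gamma=3m\log(16m)$.

(b) $\mathcal P(H)\subset_\gamma\mathcal C(H)$ with $\gamma=O(\Delta_D(H)+D+m\log D)$.

**Theorem 2 (constant gap).** Fix any $H$ and any $\delta\in(0,1)$. Let $g$ be uniform on $[1,2]$ or, if $\mathbb F=\mathbb C$, uniform on the unit circle. With probability at least $1-\delta$,
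$$\mathcal C(H^g)\subset_\gamma\mathcal P(H^g)\subset_\gamma\mathcal C(H^g),\qquad\gamma=O\big(m\log(m/\delta)\big).$$

For the next result, associate subspaces to the matrices at receiver $r$, with $t=1,2$:

| Matrix | Subspace |
|---|---|
| $U_0$ | $\operatorname{im}H_r$ |
| $U_t$ | $\operatorname{im}H_{rt}$ |
| $P_0$ | $H_r\ker H_{\bar r}$ |
| $P_t$ | $H_{rt}\ker H_{\bar rt}$ |
| $B_t$ | $H_r\Pi_t\ker H_{\bar r}$ |
| $J$ | $\operatorname{im}H_{r1}\cap\operatorname{im}H_{r2}$ |

Define $\mathcal D(H)$ by (A)–(D), replacing each right side by the dimension of the sum of the associated subspaces. Limits of regions are in the Hausdorff metric.

**Theorem 3 (DoF and GDoF).**

(a) For every $H$, the DoF region is contained in $\mathcal D(H)$. If
$$\operatorname{rank}H^\lambda\ge\operatorname{rank}H\quad\text{for all }\lambda\in\mathbb Q\setminus\{0\},\tag{1}$$
then $\mathcal C(\sqrt\rho H)/(\beta\log\rho)\to\mathcal D(H)$ as $\rho\to\infty$. If the inequality in (1) holds for all $\lambda$ of height less than $h$, where $h\ge2$, then $\mathcal D(H)$ is achievable to within $O(m/\log h)$ DoF per message.

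(b) Let $H(\rho)$ have entries $g_{ij}\rho^{\alpha_{ij}/2}$, with an arbitrary real exponent for each antenna pair. For almost every $(g_{ij})$, the region $\mathcal C(H(\rho))/(\beta\log\rho)$ converges. Its limit is given by (A)–(D), with each $\Psi(K)$ replaced by $\lim\Psi(K)/(\beta\log\rho)$.

Generic channels satisfy (1) almost surely, so the setting of [1] is a special case of (a). Moreover, $\operatorname{rank}H^z$ is maximal for all but finitely many $z$. Hence for any $H$, however degenerate, $H^g$ satisfies (1) for all but countably many $g$.

**Proposition 4 (outage is necessary).** For every $\delta\le1/8$ there is a single-antenna $H$ for which the conclusion of Theorem 2 requires $\gamma\ge\frac{\beta}{15}\log(1/\delta)-O(1)$.

We do not determine the exact DoF region when (1) fails, and we do not optimize constants.

## 3. Elementary facts

The function $\Psi$ is monotone in the semidefinite order. For matrices $K\succeq0$ and $A$ of rank at most $m$, and for $s\ge1$, comparing singular values gives
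$$\Psi(sK)\le\Psi(K)+m\log s,\tag{2}$$
$$\psi(SAT)\le\psi(A)+2m\log s\qquad\text{if }\|S\|_{\rm op}\|T\|_{\rm op}\le s.\tag{3}$$

Let $\mathcal P[b]$ be the polytope defined by (A)–(D) with an arbitrary vector $b\ge0$ of right sides.

**Lemma 5.** $\mathcal P[b+\gamma\mathbf 1]\subset_{3\gamma}\mathcal P[b]$. In particular, $\mathcal P[b]$ depends continuously on $b$.

*Proof.* Replace each variable $x$ among $R_{0t},c_{rt},p_{rt},a_r$ by $(x-\gamma)^+$. Each left side is a nonnegative integer combination of these variables, so it either becomes zero or drops by at least $\gamma$. Each message rate drops by at most $3\gamma$. ∎

## 4. Converse: proof of Theorem 1(a)

Take a sequence of codes of length $n$ with vanishing error probability. Let $R$ be the rate vector of the $n$th code, $W$ its message tuple, and $X(w)$ the codeword matrix of a tuple $w$. In this section, norms are Frobenius norms and $Y_r$ is the whole output block.

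### 4.1 The split of a code

For $r=1,2$, let $\Omega_r$ consist of the six messages other than $W_{r0},W_{r1},W_{r2}$. These are the messages wanted by receiver $\bar r$. For $t=1,2$, define
$$\begin{aligned}
np_{r0}&=\mathsf H(W_{r0}\mid Y_{\bar r},\Omega_r),\\
np_{rt}&=\mathsf H(W_{rt}\mid Y_{\bar r},\Omega_r,W_{r0},W_{r\bar t}),\\
na_r&=\mathsf I(W_{r1};W_{r2}\mid Y_{\bar r},\Omega_r,W_{r0}).
\end{aligned}$$
The chain rule gives
$$n(p_{rt}+a_r)=\mathsf H(W_{rt}\mid Y_{\bar r},\Omega_r,W_{r0}),\tag{4}$$
$$n(p_{r0}+p_{r1}+p_{r2}+a_r)=\mathsf H(W_{r0},W_{r1},W_{r2}\mid Y_{\bar r},\Omega_r).\tag{5}$$
Thus $p_{r0}\le R_{r0}$ and $p_{rt}+a_r\le R_{rt}$, so these numbers define a split.

We will show that this split satisfies (A)–(D) with the right sides increased by $m\log(16m)+o(1)$. Lemma 5 and compactness then give the theorem. By symmetry, it suffices to treat receiver 1.

For (D), the input covariance is at most $I$ on average over time. Fano's inequality and (5) therefore give
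$$\Psi(U_0)\ge\tfrac1n\mathsf I(W;Y_1)\ge\sum_{r,t}R_{rt}-(p_{20}+p_{21}+p_{22}+a_2)-o(1).$$
The last expression is the left side of (D), up to $o(1)$.

### 4.2 Random moves on message tuples

For $S\subseteq\{0,1,2\}$, define the operation $\mathrm{Res}_r(S)$ as follows. Given a message tuple, generate the output $Y_{\bar r}$ with fresh noise. Then redraw the messages $(W_{rt})_{t\in S}$ from their conditional law given this output and all remaining messages.

Suppose $W$ is uniform and $\tilde W$ is the result. Then $(\tilde W,Y_{\bar r})$ and $(W,Y_{\bar r})$ have the same law, so $\tilde W$ is uniform. Put $\xi=X(\tilde W)-X(W)$. The matrix $H_{\bar r}\xi$ is a difference of two matrices, each distributed as the noise. Hence
$$\mathbb E\big(\|\xi\|^2+\|H_{\bar r}\xi\|^2\big)\le4n+4nN_{\bar r}\le4nm .$$
If $\xi=\Pi_t\xi$, which always holds for $t=0$, this says that
$$\xi=Q_{rt}^{1/2}\eta\quad\text{for some }\eta\text{ with }\mathbb E\|\eta\|^2\le4nm.\tag{6}$$
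For $S'\subseteq S$, conditioning also on the generated output gives
$$\mathsf H\big((\tilde W_{rt})_{t\in S'}\mid W\big)\ge\mathsf H\big((W_{rt})_{t\in S'}\mid Y_{\bar r},\text{ messages not redrawn}\big).\tag{7}$$

We use the following moves, where $r,t\in\{1,2\}$.

* $\mathbf P_0$ is $\mathrm{Res}_1(\{0,1,2\})$, and $\mathbf P_t$ is $\mathrm{Res}_1(\{t\})$.
* $\mathbf U_t$ replaces $W_{0t},W_{1t},W_{2t}$ by fresh uniform messages.
* $\mathbf B_{rt}$ first replaces $W_{r\bar t}$ by a fresh uniform message, giving $\hat W$. It then applies $\mathrm{Res}_r(\{1,2\})$, giving $\tilde W$. Finally it restores the original $W_{r\bar t}$.

**Lemma 6.** Let $W'$ be the result of one of the moves in the table below, applied to a uniform $W$. Then:

1. $W'$ is uniform.
2. The target messages of $W'$ have conditional entropy, given $W$, at least $n$ times the listed gain.
3. $H_1(X(W')-X(W))=A\eta$, where $A$ is deterministic, $AA^*$ is the listed matrix, and $\mathbb E\|\eta\|^2\le4nm$.

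| Move | Target | Gain | Matrix at receiver 1 |
|---|---|---|---|
| $\mathbf P_0$ | $W_{10}$ | $p_{10}$ | $P_0$ |
| $\mathbf P_0$ | $W_{10},W_{11},W_{12}$ | $p_{10}+p_{11}+p_{12}+a_1$ | $P_0$ |
| $\mathbf P_t$ | $W_{1t}$ | $p_{1t}$ | $P_t$ |
| $\mathbf B_{1t}$ | $W_{1t}$ | $p_{1t}+a_1$ | $B_t$ |
| $\mathbf B_{21}$ | $W_{21}$ | $p_{21}+a_2$ | $J$ |
| $\mathbf U_t$ | $W_{0t},W_{1t},W_{2t}$ | $R_{0t}+R_{1t}+R_{2t}$ | $U_t$ |

*Proof.* For the moves $\mathbf P$, use (5)–(7), noting that $\mathbf P_t$ changes only $X_t$ when $t\ne0$. For $\mathbf U_t$, take $A=H_1\Pi_t$ and $\eta=X(W')-X(W)$.

For $\mathbf B_{rt}$, the tuple $\tilde W$ is uniform and independent of the original $W_{r\bar t}$. Hence $W'$ is uniform. It differs from $W$ only in the message indexed by $rt$. Since $X_t$ does not depend on $W_{r\bar t}$, and $X_{\bar t}$ does not depend on $W_{rt}$, (6) gives
$$X(W')-X(W)=\Pi_t\big(X(\tilde W)-X(\hat W)\big)=\Pi_tQ_{r0}^{1/2}\eta.$$
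Finally, (7) and (4) give
$$\mathsf H(W'_{rt}\mid W)\ge\mathsf H(\tilde W_{rt}\mid W,\hat W)=\mathsf H(\tilde W_{rt}\mid\hat W)\ge n(p_{rt}+a_r).\qquad∎$$

### 4.3 Composing moves

Apply $k\le4$ moves in succession, with fresh randomness, to obtain a Markov chain $W=W^{(0)},\dots,W^{(k)}=W'$. Require that no move alters the target of an earlier move. Let $G$ be the sum of the gains and $K$ the sum of the matrices. Put $Y'=H_1X(W')+Z$, with fresh noise $Z$.

Every $W^{(i)}$ is uniform, and each target survives in $W'$. The chain rule, the Markov property and Lemma 6 give
$$\mathsf H(W'\mid W)\ge\sum_i\mathsf H\big(\text{target of move }i\text{ in }W^{(i)}\mid W^{(0)},\dots,W^{(i-1)}\big)\ge nG.\tag{8}$$

Also $Y'-H_1X(W)=\sum_iA_i\eta_i+Z$. Stack the $\eta_i$ vertically. The time-averaged second-moment matrix of the stack has trace at most $16m$, so it is at most $16mI$. The Gaussian maximum-entropy bound, concavity of $\log\det$, and (2) give
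$$\mathsf I(W';Y'\mid W)\le\mathsf h\big(Y'-H_1X(W)\big)-\mathsf h(Z)\le n\Psi(16mK)\le n\Psi(K)+nm\log(16m).\tag{9}$$

The pair $(W',Y')$ has the law of $(W,Y_1)$. By Fano's inequality, the six messages of $W'$ wanted by receiver 1 have entropy $o(n)$ given $Y'$. No move alters $W_{20}$. Therefore
$$\mathsf H(W'\mid Y',W)\le n\pi+o(n),\tag{10}$$
where $\pi=0$ if neither $W_{21}$ nor $W_{22}$ is altered, and $\pi=p_{2t}$ if $W_{2t}$ is the only one of the two that is altered. The latter case is exactly the definition of $p_{2t}$, as the entropy of $W_{2t}$ given $Y_1$ and the other eight messages.

Combining (8)–(10),
$$G-\pi\le\Psi(K)+m\log(16m)+o(1).$$
Apply this to the following sequences, omitting each move whose pair $(x,K)$ is chosen to be $(0,0)$.

* **For (A):** $\mathbf P_0$ with target $W_{10}$; then $\mathbf P_1$ or $\mathbf B_{11}$; then $\mathbf P_2$ or $\mathbf B_{12}$; then $\mathbf B_{21}$. The last move contributes $(p_{21}+a_2)-p_{21}=a_2$ to $G-\pi$.
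* **For (B):** $\mathbf P_0$ with its three-message target; then $\mathbf B_{21}$.
* **For (C):** $\mathbf P_0$ with target $W_{10}$; then $\mathbf P_{\bar t}$ or $\mathbf B_{1\bar t}$; then $\mathbf U_t$. The last move contributes $R_{0t}+R_{1t}+R_{2t}-p_{2t}=c_t+p_{1t}+a_1+a_2$.

Only $\mathbf P_0$ can alter messages outside its target, and it always comes first. The targets in each sequence are disjoint. So all these sequences meet our requirement, and Theorem 1(a) follows. ∎

## 5. Achievability: proof of Theorem 1(b)

Fix a split satisfying (A)–(D). Write $\Delta=\Delta_D(H)$ and put
$$d=\lceil D\rceil+9m=O(D).$$

### 5.1 Determinant inequalities

Fix a receiver $r$, and define
$$F_t=H_r\Pi_tQ_{r0}^{1/2},\qquad B(\lambda)=(F_1+\lambda F_2)(F_1+\lambda F_2)^*.$$
Then $F_tF_t^*=B_t$ and $B(1)=P_0$. For a nonzero rational $\lambda$, put
$$e(\lambda)=\Delta+8m+(D+6m)\log\operatorname{ht}(\lambda).$$

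**Lemma 7.** For $K_J\in\{0,J\}$, we have $\Psi(P_0+K_J)\le\Psi(B(\lambda)+K_J)+e(\lambda)$.

*Proof.* Let $h=\operatorname{ht}(\lambda)$, so that $1/h\le|\lambda|\le h$.

Suppose first that $K_J=0$. Let $H'$ be $H$ with $H_{r2}$ replaced by $\lambda H_{r2}$. Factoring $I+H_{\bar r}^*H_{\bar r}$ out of $\det(I+H'^*H')$ gives $\psi(H')=\psi(H_{\bar r})+\Psi(B(\lambda))$. Hence
$$\Psi(P_0)-\Psi(B(\lambda))=\psi(H)-\psi(H').$$
If $r=1$, then $H'=H^\lambda$. If $r=2$, then $H^{1/\lambda}=H'(\Pi_1+\lambda^{-1}\Pi_2)$, so (3) gives $\psi(H')\ge\psi(H^{1/\lambda})-2m\log h$. In both cases the definition of $\Delta$ proves the claim.

Now suppose that $K_J=J$. The matrix inversion lemma gives $J=U_1-U_1(I+U_0)^{-1}U_1$. Put
$$A_\lambda=\begin{pmatrix}H_{r1}&0&F_1+\lambda F_2\\H_{r1}&H_{r2}&0\end{pmatrix}.$$
Taking a Schur complement in $I+A_\lambda A_\lambda^*$ yields
$$\psi(A_\lambda)=\Psi(U_0)+\Psi(B(\lambda)+J).$$

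Write $F_t=H_{rt}V_t$, where $V_1,V_2$ are the block rows of the contraction $Q_{r0}^{1/2}$. Subtract the first block row of $A_\lambda$ from the second. Then add to the third block column the first times $-V_1$ and the second times $\lambda V_2$. The result is
$$A'_\lambda=\begin{pmatrix}H_{r1}&0&\lambda F_2\\0&H_{r2}&-F_1\end{pmatrix}.$$
These two operations have norms at most $2$ and $2h$ respectively, and so do their inverses.

Dividing the first block row of $A'_\lambda$ by $\lambda$ and multiplying its first block column by $\lambda$ gives $A'_1$. Undoing the two operations for $\lambda=1$ then gives $A_1$. Thus $A_1=SA_\lambda T$ with $\|S\|_{\rm op}\|T\|_{\rm op}\le16h^3$. By (3), $\psi(A_1)\le\psi(A_\lambda)+8m+6m\log h$. ∎

Call the following seven pairs the *layers* at receiver $r$: the common layers $(c_t,U_t)$ and private layers $(p_{rt},P_t)$ for $t=0,1,2$, and the layer $(a_{\bar r},J)$. For a set $E$ of layers, let $(x_E,K_E)$ be their sum.

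**Lemma 8.** For every $E$, every $T\subseteq\{1,2\}$ and every nonzero rational $\lambda$,
$$x_E+|T|a_r\le\Psi\Big(K_E+\sum_{t\in T}B_t\Big),\tag{11}$$
$$x_E+a_r\le\Psi(K_E+B(\lambda))+e(\lambda).\tag{12}$$

*Proof.* In (A)–(C), choose $(x_t,K_t)=(p_{rt}+a_r,B_t)$ for $t\in T$. For every other index in $\{0,1,2,J\}$, choose the corresponding private layer or $J$-layer if it lies in $E$, and $(0,0)$ otherwise. There are three cases.

If $E$ contains common layer 0, or both common layers 1 and 2, then $K_E\succeq U_0=U_1+U_2$. Now (D) gives both claims.

If the only common layer in $E$ has index $t\in\{1,2\}$, then (C) gives
$$x_E+|T\cup\{t\}|\,a_r\le\Psi\Big(K_E+\sum_{s\in T}B_s\Big).$$
This implies (11), and the case $T=\emptyset$ implies (12).

If $E$ has no common layer, then (A) gives (11). Also (B) gives $x_E+a_r\le\Psi(P_0+K_J)$. Since $K_J\preceq K_E$, Lemma 7 gives (12). ∎

### 5.2 Counting lattice points

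For vectors in $\mathbb R^d$, let $|\cdot|$ denote the maximum norm. Recall that $d\ge4m+1$.

**Lemma 9.** Let $L,h\ge1$ be integers.

(a) $\displaystyle\sum_{w\in\mathbb Z^d,\ 0<|w|\le L/h}(L/|w|)^{2m}\le2^{O(d)}L^dh^{2m-d}.$

(b) To each linearly independent pair $u,v\in\mathbb Z^d$ with $|u|,|v|\le L$, one can assign $\varepsilon(u,v)\in(0,1]$ so that the Gram matrix of $u,v$ is at least $\varepsilon(u,v)L^2I$ and
$$\sum_{u,v}\varepsilon(u,v)^{-m}\le2^{O(d)}L^{2d}.$$

*Proof.* (a) At most $2d(3i)^{d-1}$ integer vectors have $|w|=i$, and $\sum_{i\le L/h}i^{d-1-2m}\le(L/h)^{d-2m}$.

(b) By symmetry, consider pairs with $|u|\ge|v|$. Let $i$ be the first index with $|u_i|=|u|$, and put $z=v-(v_i/u_i)u$. Since $u_iz$ is a nonzero integer vector, we have $1/L\le|z|\le2L$.

Choose $l$ with $|z_l|=|z|$. Rows $i$ and $l$ of $[u\ v]$ form a $2\times2$ matrix with determinant of modulus $|u||z|$ and operator norm at most $2|u|$. Its smaller singular value is therefore at least $|z|/2$. So we may take $\varepsilon=(|z|/(2L))^2$.

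For $s\ge1$, at most $(3L)^{d+1}(3s)^{d-1}$ pairs have $|z|\le s$. To see this, choose $u$, then $v_i$, and then each other coordinate of $v$ in an interval of length $2s$.

The pairs with $|z|\le1$ thus contribute at most $2^{O(d)}L^{d+1+4m}\le2^{O(d)}L^{2d}$. The pairs with $s/2<|z|\le s$ contribute at most $2^{O(d)}L^{d+1+2m}s^{d-1-2m}$. Summing this geometric series over $s=2,4,8,\dots$ with $s\le4L$ finishes the proof. ∎

### 5.3 The constellation

In each channel use we send thirteen independent uniform symbols. Their constellations are drawn once, independently of each other and of the symbols.

* **Common symbols** ($t=0,1,2$). Draw $\lfloor2^{c_t}\rfloor$ independent centered Gaussian points with covariance $\Pi_t$. The symbol selects one point.
* **Private symbols** ($r=1,2$ and $t=0,1,2$). Do the same with $\lfloor2^{p_{rt}}\rfloor$ points and covariance $Q_{rt}$.
* **Aligned symbols** ($r,t=1,2$). Put $L_r=\lfloor2^{a_r/d}\rfloor$. Draw a matrix $G_r$ with $d$ independent centered Gaussian columns of covariance $Q_{r0}$. The symbol is $k_{rt}\in\{0,\dots,L_r-1\}^d$, and its point is $\Pi_tG_rk_{rt}/L_r$. The same $G_r$ is used for $t=1$ and $t=2$.

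Every point with index $t\in\{1,2\}$ is supported on the antennas of transmitter $t$. Let $\Theta$ denote all the constellations. Each selected point has mean squared norm at most $md$. We send the sum of the thirteen points divided by $\sqrt\tau$, where $\tau=1200md$. The power, averaged over $\Theta$, is then at most $169/1200<1/6$.

At receiver $r$, let $\sigma_r$ consist of

* the three common symbols and its own three private symbols;
* its two aligned symbols $k_{r1},k_{r2}$;
* the difference $j=k_{\bar r1}-k_{\bar r2}$.

**Lemma 10.** $\mathsf H(\sigma_r\mid Y_r,\Theta)\le\gamma_0$, where $\gamma_0=\Delta+O(D+m\log D)$.

*Proof.* Write $\sigma=\sigma_r$. The alignment rests on the identity
$$\Pi_1G_{\bar r}k_{\bar r1}+\Pi_2G_{\bar r}k_{\bar r2}=\Pi_1G_{\bar r}\,j+G_{\bar r}k_{\bar r2}.$$
It gives $\sqrt\tau\,Y_r=\varphi(\sigma)+\zeta$. Here $\varphi(\sigma)$ is $H_r$ applied to the sum of $\Pi_1G_{\bar r}j/L_{\bar r}$ and the eight points selected by the other components of $\sigma$.

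The remainder $\zeta$ consists of the received images of the other receiver's three private points, the vector $H_rG_{\bar r}k_{\bar r2}/L_{\bar r}$, and $\sqrt\tau Z_r$. Since $H_rQ_{\bar rt}H_r^*\preceq I$,
$$\mathbb E\|\zeta\|^2\le m(3+d+\tau)\le\nu:=2m\tau .$$
We do not need $\zeta$ to be independent of $\sigma$.

*Step 1: reduction to a sum of determinants.* Conditional entropy is at most the cross-entropy with any conditional law. Use the law
$$q(\sigma'\mid Y_r,\Theta)\ \propto\ \exp\big(-2\beta\|\sqrt\tau Y_r-\varphi(\sigma')\|^2/\nu\big)$$
on the alphabet of $\sigma$, together with
$$2\|\sqrt\tau Y_r-\varphi(\sigma')\|^2\ge\|\varphi(\sigma)-\varphi(\sigma')\|^2-2\|\zeta\|^2.$$
The terms involving $\zeta$ contribute at most $4\beta/\ln2<6$, so
$$\mathsf H(\sigma\mid Y_r,\Theta)\le6+\mathbb E\log\sum_{\sigma'}\exp\big(-\beta\|\varphi(\sigma)-\varphi(\sigma')\|^2/\nu\big).$$

For fixed $\sigma,\sigma'$, the vector $\varphi(\sigma)-\varphi(\sigma')$ is a centered Gaussian function of $\Theta$. Let $K(\sigma,\sigma')$ be its covariance. A centered Gaussian vector $y$ with covariance $K$ satisfies $\mathbb E\exp(-\beta\|y\|^2)=2^{-\Psi(K)}$. Since $\sigma$ is independent of $\Theta$, Jensen's inequality and (2) give
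$$\mathsf H(\sigma\mid Y_r,\Theta)\le6+m\log\nu+\log\max_\sigma\sum_{\sigma'}2^{-\Psi(K(\sigma,\sigma'))}.\tag{13}$$

*Step 2: bounding the sum.* Fix $\sigma$. The covariance $K(\sigma,\sigma')$ is a sum of contributions from the independent parts of $\Theta$. We bound each contribution below by $\varepsilon$ times a standard matrix, with $0<\varepsilon\le1$. By (2), removing the factors $\varepsilon$ costs at most the product of the *weights* $\varepsilon^{-m}$ in the bound on $2^{-\Psi}$.

Let $E$ be the set of layers in which $\sigma'$ differs from $\sigma$. The component $j$ corresponds to the layer $(a_{\bar r},J)$.

A differing common or private layer $(x,K)$ contributes $2K\succeq K$ and has at most $2^x$ alternatives, each of weight 1. A differing $j'$ contributes at least $(|j-j'|/(2L_{\bar r}))^2J$. By Lemma 9(a), its alternatives have total weight at most $2^{O(d)+a_{\bar r}}$. Thus the layers in $E$ give the matrix $K_E$, with total weight at most $2^{O(d)+x_E}$.

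Put $u=k_{r1}-k'_{r1}$ and $v=k_{r2}-k'_{r2}$. The remaining contribution is
$$L_r^{-2}\sum_{i=1}^d(u_iF_1+v_iF_2)(u_iF_1+v_iF_2)^*=L_r^{-2}\,[F_1\ F_2](\Gamma\otimes I)[F_1\ F_2]^*,$$
where $\Gamma$ is the Gram matrix of $u,v$.

A dependent pair other than $(0,0)$ has the form $(q_1w,q_2w)$, with $q_1,q_2$ coprime integers and $w\in\mathbb Z^d\setminus\{0\}$. Here $|w|\le L_r/\max(|q_1|,|q_2|)$, and we take $\varepsilon=(|w|/L_r)^2$. For independent pairs we take $\varepsilon$ from Lemma 9(b). Since $L_r^d\le2^{a_r}$, Lemma 9 gives the following bounds.

| Class of $(u,v)$ | Standard matrix | Total weight at most |
|---|---|---|
| $u=v=0$ | $0$ | $1$ |
| $u\ne0=v$ | $B_1$ | $2^{O(d)+a_r}$ |
| $u=0\ne v$ | $B_2$ | $2^{O(d)+a_r}$ |
| linearly independent | $B_1+B_2$ | $2^{O(d)+2a_r}$ |
| $v=\lambda u\ne0$ | $B(\lambda)$ | $2^{O(d)+a_r}\operatorname{ht}(\lambda)^{2m-d}$ |

For fixed $E$, inequality (11) shows that each of the first four classes contributes at most $2^{O(d)}$ to the sum in (13). By (12) and the choice of $d$, the class of $\lambda$ contributes at most
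$$2^{O(d)+\Delta}\operatorname{ht}(\lambda)^{D+8m-d}\le2^{O(d)+\Delta}\operatorname{ht}(\lambda)^{-4}.$$
The sum of $\operatorname{ht}(\lambda)^{-4}$ over all nonzero rationals is finite, and there are $2^7$ sets $E$. So the sum in (13) is at most $2^{\Delta+O(d)}$. Finally, $m\log\nu=O(m\log D)$. ∎

### 5.4 The code

By Markov's inequality, applied twice, some realization of $\Theta$ has power at most $1/2$ and satisfies
$$\mathsf H(\sigma_1\mid Y_1)+\mathsf H(\sigma_2\mid Y_2)\le6\gamma_0.$$
Fix this realization.

Let $s$ be one of the eight transmitted symbols contained in $\sigma_r$, with nominal rate $x$ equal to $c_t$, $p_{rt}$ or $a_r$. Since $\lfloor y\rfloor\ge y/2$ for $y\ge1$, we have $\mathsf H(s)\ge x-d$. Consequently
$$\mathsf I(s;Y_r)\ge(x-\gamma_1)^+,\qquad\gamma_1=d+6\gamma_0 .$$

Give the thirteen symbol streams independent random codebooks with i.i.d. uniform entries. Each receiver decodes each of its eight streams separately, treating the others as memoryless noise. By the random coding theorem, the ensemble error probability vanishes at all rates below these mutual informations. The power constraint holds with probability at least $1/2$ over the codebooks. Hence there are codes that meet the power constraint and have vanishing error probability.

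Common stream $t$ carries $W_{0t}$ and the common parts of $W_{1t}$ and $W_{2t}$. The other streams carry the corresponding private and aligned parts. Replace the rate $x$ of each part by $(x-\gamma_1)^+$. The parts then fit in their streams, and each message loses at most $3\gamma_1$ bits. Since $\mathcal C(H)$ is closed, Theorem 1(b) follows. ∎

## 6. Proof of Theorem 2

By the Cauchy–Binet formula,
$$\det\big(I+H^z(H^z)^*\big)=\sum_f|f(z)|^2,$$
where $f$ ranges over the minors of $H^z$, including the empty minor 1. There are at most $2^m$ minors, and each is a polynomial in $z$ of degree at most $m$.

Among the nonzero minors, choose $f(z)=b\prod_i(z-z_i)$ with the largest Mahler measure $\mu=|b|\prod_i\max(1,|z_i|)$. For $|g|\le2$, every minor has modulus at most $3^m\mu$ at $g$. Hence
$$\psi(H^g)\le\beta\log(18^m\mu^2).\tag{14}$$

Put $\eta_h=\delta/(64mh^5)$. Call $g$ *bad* if, for some $i$ and some nonzero rational $\lambda$ of height $h$,
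$$|g\lambda-z_i|<\eta_h\max(1,|z_i|).$$
This inequality forces $\max(1,|z_i|)\le4h$. It therefore places $g$ in a disc of radius $4h^2\eta_h$ about $z_i/\lambda$. Under either law of $g$, a disc of radius $s$ has probability at most $2s$. Thus
$$\Pr(g\text{ is bad})\le\sum_{h\ge1}m\cdot4h\cdot8h^2\eta_h=\frac\delta2\sum_{h\ge1}h^{-2}<\delta .$$

If $g$ is not bad, then $|f(g\lambda)|\ge\eta_h^m\mu$ for every $\lambda$ of height $h$. Together with (14), this gives
$$\psi(H^g)-\psi(H^{g\lambda})\le m\log18+2m\log(64m/\delta)+10m\log h .$$
So $\Delta_{10m}(H^g)=O(m\log(m/\delta))$. Apply Theorem 1 with $D=10m$. ∎

## 7. Proof of Theorem 3

Consider any family $H(\rho)$ whose norm grows at most polynomially in $\rho$, and fix $h\ge2$. Suppose that
$$\psi(H(\rho))-\psi(H(\rho)^\lambda)\ \text{ is bounded above as }\rho\to\infty,\ \text{for each }\lambda\text{ with }\operatorname{ht}(\lambda)<h.\tag{15}$$
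Take $D=\max\{m,\psi(H(\rho))/\log h\}$. The terms of $\Delta_D$ with height at least $h$ are nonpositive. The finitely many other terms are bounded above. So the gap in Theorem 1(b) is at most
$$O\big(\psi(H(\rho))/\log h\big)+o(\log\rho).\tag{16}$$

If (15) holds for every $h$, the gap between $\mathcal C$ and $\mathcal P$ is therefore $o(\log\rho)$. By Lemma 5 and Theorem 1(a), it remains to check (15) and to find the limits of the normalized right sides of (A)–(D).

**(a)** For fixed $\lambda$, the quantity $\psi(\sqrt\rho H^\lambda)$ equals $\beta\operatorname{rank}(H^\lambda)\log\rho$ plus a bounded term. The rank hypothesis therefore gives (15), and (16) gives the stated loss $O(m/\log h)$.

For a fixed matrix $A$, the matrix $(I+\rho A^*A)^{-1}$ is the orthogonal projection onto $\ker A$ plus a positive semidefinite term of order $1/\rho$. So each of $U_t,P_t,B_t,J$ for the channel $\sqrt\rho H$ equals $\rho K^\infty$ plus a bounded positive semidefinite term. Here $K^\infty\succeq0$ is fixed, and its image is the associated subspace in Section 2. For $J$, this uses
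$$H_r\Pi_1\ker H_r=\operatorname{im}H_{r1}\cap\operatorname{im}H_{r2}.$$
The image of a sum of positive semidefinite matrices is the sum of their images. Hence the normalized right sides converge to those defining $\mathcal D(H)$.

**(b)** Expand a minor of $H(\rho)^\lambda$ over permutations. The largest power of $\rho$ that occurs does not depend on $\lambda\ne0$. Its coefficient is a nonzero polynomial in $(g_{ij})$, because distinct permutations give distinct monomials. For almost every $(g_{ij})$, all these coefficients are nonzero for all nonzero rational $\lambda$. The Cauchy–Binet formula then gives (15) for every $h$.

Each $\det(I+K)$ in (A)–(D) is at least 1 and is a ratio of finite linear combinations of real powers of $\rho$. Hence $\Psi(K)/(\beta\log\rho)$ has a finite limit. ∎

## 8. Proof of Proposition 4

We use the sum-difference inequality [18]: for independent random vectors $\xi,\xi'$ in Euclidean space, with all the entropies finite,
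$$\mathsf h(\xi+\xi')+\mathsf h(\xi)+\mathsf h(\xi')\le3\,\mathsf h(\xi-\xi').$$

Put $\rho=(4\delta)^{-2}$, $\ell=\beta\log\rho$ and
$$H=\sqrt\rho\begin{pmatrix}1&-1\\1&1\end{pmatrix}.$$
Under either law of $g$, the event $|g-1|\le\rho^{-1/2}$ has probability greater than $\delta$. Fix $g$ in this event, and keep only the four messages $W_{rt}$ with $r,t\in\{1,2\}$.

**A point of the polytope.** For any single-antenna channel,
$$B_t=\frac{|H_{rt}|^2(1+|H_{\bar r\bar t}|^2)}{1+\|H_{\bar r}\|^2},\qquad J=\frac{|H_{r1}|^2(1+|H_{r2}|^2)}{1+\|H_r\|^2},\qquad P_0=\frac{\|H_r\|^2+|\det H|^2}{1+\|H_{\bar r}\|^2}.$$
For $H^g$, these scalars and the $U_t$ are all at least a positive absolute constant times $\rho$. Take $a_1=a_2=(\ell/3-O(1))^+$ and all other split variables zero. Each left side in (A)–(D) is at most $3a_1$, and each nonzero one has one of these scalars on its right side. So $\mathcal P(H^g)$ contains a point whose four rates are at least $\ell/3-O(1)$.

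**A bound on capacity.** Take a sequence of reliable codes for $H^g$. Put $V=(W_{21},W_{22})$ and $\xi_t=\sqrt\rho X_t+Z'_t$, with fresh standard noises. Given $V$, the vectors $\xi_1$ and $\xi_2$ are independent.

We need a comparison. Let $Y=S+Z$ and $Y'=S'+Z'$, where $S,S'$ are functions of $W$ with $\mathbb E\|S-S'\|^2=O(n)$, and $Z,Z'$ are independent white Gaussian noises with variances in $[1,2]$. Then
$$\mathsf I(W;Y\mid V)-\mathsf I(W;Y'\mid V)\le\mathsf I(W;Y\mid Y',V)\le\mathsf h(Y-Y')-\mathsf h(Z)=O(n).$$
The same holds with $Y,Y'$ exchanged. Each mutual information on the left equals the corresponding differential entropy given $V$, up to $O(n)$.

Compare $\xi_1-\xi_2$ with $Y_1$, and $\xi_1+\xi_2$ with $Y_2$. Compare $\xi_t$, up to sign, with $Y_1$ after the other transmitter's signal has been subtracted. Fano's inequality gives
$$\mathsf h(\xi_1-\xi_2\mid V)\ge n(R_{11}+R_{12})-O(n),\qquad\mathsf h(\xi_t\mid V)\ge nR_{1t}-O(n),$$
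$$\mathsf h(\xi_1+\xi_2\mid V)\le\mathsf h(Y_2)-\mathsf I(V;Y_2)+O(n)\le n(\ell-R_{21}-R_{22})+O(n).$$
Apply the sum-difference inequality to $\xi_1$ and $-\xi_2$, conditionally on $V$. This yields
$$2(R_{11}+R_{12})+3(R_{21}+R_{22})\le3\ell+O(1).$$
The same argument with the receivers exchanged swaps the coefficients 2 and 3. Adding the two bounds shows that the sum rate is at most $6\ell/5+O(1)$.

Hence $\mathcal P(H^g)\subset_\gamma\mathcal C(H^g)$ forces
$$\gamma\ge\frac\ell3-\frac{3\ell}{10}-O(1)=\frac\beta{15}\log\frac1\delta-O(1).\qquad∎$$
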